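\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{An elementary construction of a B\'ezout domain\\ that is not an elementary divisor domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of H\"agg and M\"ortberg that a B\'ezout domain need not be an elementary divisor domain. Our ring is given by explicit generators in a rational function field. We detect the M\"obius obstruction by mapping these generators to uniformly bounded analytic functions on a circle. No resolution of singularities or other algebraic geometry is needed.
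\end{abstract}

\maketitle

\section{Introduction}

Helmer's problem of 1943 asks whether the theory of the Smith normal form extends from principal ideal domains to all B\'ezout domains \cite{Helmer}. H\"agg and M\"ortberg recently showed that it does not \cite{HM}. This note proves their theorem by elementary means.

All rings are commutative and unital. A domain is \emph{B\'ezout} if any two of its elements generate a principal ideal. A matrix $F$ over a domain has a \emph{Smith normal form} if there are invertible matrices $P$ and $Q$ over that domain such that $PFQ$ is diagonal and each diagonal entry divides the next. The domains over which all matrices have this property are the \emph{elementary divisor domains}.

Kaplansky reduced the problem to $2\times2$ matrices \cite{Kaplansky}, and Gillman and Henriksen used rings of continuous functions to give a counterexample with zero divisors \cite{GH}. The domain of \cite{HM} is a union of smooth factorial $\Q$-algebras, over which the M\"obius line bundle prevents one particular matrix from having a Smith normal form. To keep these algebras smooth and factorial, its authors use the weighted resolution invariant of Abramovich, Temkin, and W{\l}odarczyk, extended Rees algebras, Jouanolou's device, and a termination argument based on derivations.

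We work with their matrix
\begin{equation}\label{eq:matrix}
  M=\begin{pmatrix}1+x&y\\ y&1-x\end{pmatrix}
\end{equation}
over the polynomial ring $\Q[x,y]$.

\begin{theorem}[H\"agg--M\"ortberg]\label{thm:main}
There is a countable B\'ezout domain $R\supset\Q[x,y]$ over which $M$ has no Smith normal form. In particular, not every B\'ezout domain is an elementary divisor domain.
\end{theorem}

To obtain $R$, we adjoin for each fraction $f$ two indeterminates $p,q$, together with $1/(p+qf)$ and $f/(p+qf)$. This makes $pa+qb$ a generator of the ideal $(a,b)$ whenever $b/a=f$, so the B\'ezout property is immediate. We then realize all the generators as periodic analytic functions bounded by $2$, in such a way that $(x,y)$ traces a loop arbitrarily close to the unit circle. The M\"obius obstruction applies to such loops because the bound is uniform.

The new point is to follow a generic loop near the circle, whereas \cite{HM} follows the circle itself. A generic loop misses the points at which a fraction is indeterminate, so these points never have to be resolved. The one lemma needed for this is proved by discarding countably many real numbers.

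The matrix $M$, the M\"obius obstruction, and the plan of treating one pair of elements at a time are taken from \cite{HM}, and the normalization in Proposition~\ref{prop:extension} is a simple case of the one in \cite[Lemma~4.5]{HM}. Using a linear form with indeterminate coefficients as a greatest common divisor is the idea behind Kronecker function rings \cite[\S32]{Gilmer}. For earlier constructions of B\'ezout rings by successive adjunction, see Cohn \cite{Cohn} and Lorenzini \cite{Lorenzini}. Lemma~\ref{lem:generic} is a general position argument in the style of Bertini's theorem. None of these works is needed to check the proof.

\bigskip

\paragraph{\textbf{Outline}} In Section~\ref{sec:topology} we adapt the obstruction to loops near the circle. Section~\ref{sec:tools} contains the general position lemma, and Section~\ref{sec:principalization} uses it to bound the adjoined elements. The ring $R$ is defined in Section~\ref{sec:construction}, where the proof of Theorem~\ref{thm:main} is completed.

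\bigskip

\paragraph{\textbf{Use of AI}} The argument and the text were produced by Anthropic's Claude. The proof has not been formalized.

\bigskip

\section{The topological obstruction}\label{sec:topology}

Let $\cO$ be the ring of $2\pi$-periodic real analytic functions $\R\to\R$, and put $\|h\|=\max_\theta|h(\theta)|$ for $h\in\cO$. A nonzero element of $\cO$ has isolated zeros, hence at most countably many. In particular, $\cO$ is a domain. If $h\in\cO$ is everywhere positive, then $1/h$ and $\sqrt h$ belong to $\cO$.

\begin{lemma}\label{lem:obstruction}
Let $A$ be a domain containing $\Q[x,y]$. Suppose that there are ring homomorphisms $\phi_\eps:A\to\cO$, for $0<\eps\le1$, such that
\begin{enumerate}
\item $\|\phi_\eps(x)-\cos\|\le\eps$ and $\|\phi_\eps(y)-\sin\|\le\eps$ for every $\eps$;
\item $\sup_\eps\|\phi_\eps(a)\|<\infty$ for every $a\in A$.
\end{enumerate}
Then $M$ has no Smith normal form over $A$.
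\end{lemma}

\begin{proof}
Assume that $PMQ=\diag(d_1,d_2)$ with $P,Q\in\GL_2(A)$ and $d_1\mid d_2$. Then $d_1$ divides all entries of $M=P^{-1}\diag(d_1,d_2)Q^{-1}$. It thus divides the trace $2$, so it is a unit. If $\alpha$ is the first row of $d_1^{-1}P$ and $\beta$ is the first column of $Q$, then
\begin{equation}\label{eq:unit}
  \alpha M\beta=1.
\end{equation}
Let $\alpha_\eps$, $M_\eps$, $\beta_\eps$ be the entrywise images of $\alpha$, $M$, $\beta$ under $\phi_\eps$. By (2), the entries of $\alpha_\eps$ and $\beta_\eps$ have norm at most some constant $C$ that does not depend on $\eps$. By (1) and the half-angle formulas,
\[
  M_\eps(\theta)=2\,e(\theta)e(\theta)^{\mathsf T}+E_\eps(\theta),
  \qquad
  e(\theta)=\begin{pmatrix}\cos(\theta/2)\\ \sin(\theta/2)\end{pmatrix},
\]
where the entries of $E_\eps(\theta)$ have absolute value at most $\eps$.

Since $\beta_\eps(2\pi)=\beta_\eps(0)$ and $e(2\pi)=-e(0)$, the continuous function $e(\theta)^{\mathsf T}\beta_\eps(\theta)$ vanishes at some $\theta_0\in[0,2\pi]$. Applying $\phi_\eps$ to \eqref{eq:unit} and evaluating at $\theta_0$, we obtain
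\[
  1=\alpha_\eps(\theta_0)E_\eps(\theta_0)\beta_\eps(\theta_0)\le4C^2\eps.
\]
This is false for small $\eps$.
\end{proof}

\section{Algebraic tools}\label{sec:tools}

Let $\cM$ be the fraction field of $\cO$. It contains $\R$ as the constant functions.

\begin{definition}\label{def:orientable}
A subfield $F\subseteq\cM$ is \emph{orientable} if, for any $f_1,\ldots,f_m\in F$ that are not all zero, there is $d\in\cM^\times$ such that $df_1,\ldots,df_m$ lie in $\cO$ and have no common zero. An embedding of a field into $\cM$ is \emph{orientable} if its image is.
\end{definition}

Geometrically, every loop $[f_1:\cdots:f_m]$ in real projective space is required to lift to a loop of nonzero vectors. The field $\Q$ is clearly orientable. The field $\Q(\cos,\sin)$ is not, because $[1+\cos:\sin]$ defines the M\"obius bundle. The next lemma shows that a small translation removes this defect.

\begin{lemma}\label{lem:generic}
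Let $\phi:L\to\cM$ be an orientable embedding of a countable field, and let $T$ be an indeterminate. For every $h\in\cO$ and $\eps>0$, there is a real number $t$ with $|t|\le\eps$ such that $\phi$ extends to an orientable embedding $L(T)\to\cM$ with $T\mapsto h+t$.
\end{lemma}

\begin{proof}
Put $F=\phi(L)$. It suffices to show that, for all but countably many $t\in\R$, the element $h+t$ is transcendental over $F$ and the field $F(h+t)$ is orientable. Only countably many elements of $\cM$ are algebraic over $F$, so the first condition excludes countably many $t$.

Call a tuple $(G_1,\ldots,G_m)$ in $F[T]$ \emph{coprime} if it generates the unit ideal, and fix such a tuple. Apply the orientability of $F$ to the list of all coefficients of all the $G_i$. This gives $d\in\cM^\times$ such that the polynomials $H_i=dG_i$ lie in $\cO[T]$ and their coefficients, taken together, have no common zero. In other words, for each $\theta\in\R$, the polynomials $H_1^\theta,\ldots,H_m^\theta\in\R[T]$ obtained by evaluating the coefficients at $\theta$ are not all zero. The $H_i$ generate the unit ideal of $\cM[T]$, so clearing denominators gives
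\begin{equation}\label{eq:elimination}
  U_1H_1+\cdots+U_mH_m=r,\qquad U_i\in\cO[T],\quad 0\ne r\in\cO.
\end{equation}
Suppose that the functions $H_i(h+t)\in\cO$ have a common zero $\theta$. Substituting $T=h+t$ in \eqref{eq:elimination} shows that $r(\theta)=0$, which leaves countably many possibilities for $\theta$. For each of them, $h(\theta)+t$ must be a root of all the $H_i^\theta$, which leaves finitely many possibilities for $t$. Hence, for all but countably many $t$,
\begin{equation}\label{eq:no-common-zero}
  dG_1(h+t),\ \ldots,\ dG_m(h+t)\quad\text{lie in $\cO$ and have no common zero.}
\end{equation}

There are only countably many coprime tuples. So for every $t$ outside a countable set, $h+t$ is transcendental over $F$ and \eqref{eq:no-common-zero} holds for every coprime tuple, with $d$ depending on the tuple. Fix such a $t$, and let $f_1,\ldots,f_m\in F(h+t)$ be not all zero. By taking a common denominator and extracting the greatest common divisor of the numerators in $F[T]$, we can write $f_i=cG_i(h+t)$ with $c\in F(h+t)^\times$ and $(G_1,\ldots,G_m)$ coprime. By \eqref{eq:no-common-zero}, the multiplier $d/c$ satisfies Definition~\ref{def:orientable} for $f_1,\ldots,f_m$.
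\end{proof}

\section{Principalizing ideals with uniform bounds}\label{sec:principalization}

The next proposition controls the four elements that we adjoin to make one ideal principal. What matters is that the bound depends neither on $f$ nor on the embedding.

\begin{proposition}\label{prop:extension}
Let $L$ be a countable field, let $f\in L$, and let $p,q$ be indeterminates. Put
\[
  u=\frac1{p+qf},\qquad v=\frac f{p+qf}.
\]
Every orientable embedding $\phi:L\to\cM$ extends to an orientable embedding $L(p,q)\to\cM$ that sends $p,q,u,v$ to elements of $\cO$ of norm at most $2$.
\end{proposition}

\begin{proof}
Orientability, applied to the pair $1,\phi(f)$, gives $a,b\in\cO$ without a common zero such that $a\ne0$ and $b=a\phi(f)$. After dividing both by $\sqrt{a^2+b^2}$, which is a unit of $\cO$, we may assume that $a^2+b^2=1$. In particular, $\|a\|,\|b\|\le1$.

By two applications of Lemma~\ref{lem:generic}, extend $\phi$ to an orientable embedding of $L(p,q)$ with
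\[
  \phi(p)=a+s,\qquad \phi(q)=b+t,\qquad s,t\in[-\tfrac14,\tfrac14].
\]
These two functions have norm at most $\frac54$. The function
\[
  w=a\,\phi(p+qf)=a(a+s)+b(b+t)=1+sa+tb
\]
is at least $\frac12$ everywhere. Therefore $\phi(u)=a/w$ and $\phi(v)=b/w$ lie in $\cO$ and have norm at most $2$.
\end{proof}

\section{Construction of the B\'ezout domain}\label{sec:construction}

\begin{construction}\label{construction:ring}
Take independent indeterminates $x,y,p_1,q_1,p_2,q_2,\ldots$ over $\Q$, and put
\[
  L_0=\Q(x,y),\qquad L_n=L_{n-1}(p_n,q_n),\qquad L_\infty=\bigcup_{n\ge0}L_n.
\]
Choose a sequence $f_1,f_2,\ldots$ that contains every element of the countable field $L_\infty$ and satisfies $f_n\in L_{n-1}$. For example, start from a sequence in which every element occurs infinitely often, and replace the $n$th term by $0$ whenever it is not in $L_{n-1}$. Define
\[
  u_n=\frac1{p_n+q_nf_n},\qquad v_n=\frac{f_n}{p_n+q_nf_n},\qquad
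  R=\Q[x,y,\ p_n,q_n,u_n,v_n:n\ge1]\subset L_\infty.
\]
\end{construction}

\begin{proposition}\label{prop:bezout}
Construction~\ref{construction:ring} yields a countable B\'ezout domain.
\end{proposition}

\begin{proof}
As a subring of $L_\infty$, the ring $R$ is a countable domain. Let $a,b\in R$. If $a=0$, then $(a,b)=(b)$. Otherwise $b/a=f_n$ for some $n$. The element $g=p_na+q_nb=a(p_n+q_nf_n)$ lies in the ideal $(a,b)$, and it satisfies $a=gu_n$ and $b=gv_n$. Hence $(a,b)=(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:bezout}, it is enough to verify the hypotheses of Lemma~\ref{lem:obstruction} for $R$. Let $0<\eps\le1$. Starting from the orientable embedding $\Q\to\cM$ and applying Lemma~\ref{lem:generic} with $h=\cos$ and then with $h=\sin$, we get an orientable embedding $\phi_\eps:L_0\to\cM$ such that
\[
  \phi_\eps(x)=\cos+s,\qquad \phi_\eps(y)=\sin+t,\qquad s,t\in[-\eps,\eps].
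\]
This gives hypothesis (1). Since $f_n\in L_{n-1}$, Proposition~\ref{prop:extension} extends $\phi_\eps$ successively to $L_1,L_2,\ldots$, and hence to $L_\infty$, so that each of the generators $x,y,p_n,q_n,u_n,v_n$ is sent to an element of $\cO$ of norm at most $2$. In particular, $\phi_\eps(R)\subseteq\cO$.

Now write a given $a\in R$ as a rational linear combination $\sum_jc_j\mu_j$ of monomials $\mu_j$ in the generators. This expression does not involve $\eps$, and
\[
  \|\phi_\eps(a)\|\le\sum_j|c_j|\,2^{\deg\mu_j}\qquad\text{for every }\eps.
\]
This gives hypothesis (2). By Lemma~\ref{lem:obstruction}, the matrix $M$ has no Smith normal form over $R$.
\end{proof}

\end{document}
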